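\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{conclusions}[theorem]{Conclusions}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Mat}[1]{\operatorname{M}_{#1}}
\newcommand{\PU}[1]{\operatorname{PU}_{#1}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Cen}{C}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Germs}{Germs}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of the classification\\ of Brin-Higman-Thompson groups}
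\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
Let $r\ge2$ and $m,t\ge1$, and let $\LL_r$ be the Leavitt ring of type $(1,r)$.
Dicks and Mart\'{\i}nez-P\'erez identified the Brin-Higman-Thompson group
$tV_{r,m}$ with the positive unitary group of $\Mat{m}(\LL_r^{\otimes t})$.
They showed that $r$, $t$ and $\gcd(m,r{-}1)$ classify both these groups and
these partially ordered rings with involution.

We give short, self-contained proofs of both theorems. The hardest ingredient is
the Abrams-\'Anh-Pardo isomorphism $\LL_r\cong\Mat{m}(\LL_r)$ for $m$ coprime to
$r{-}1$. We obtain it by running Euclid's algorithm on a presentation with two
rules. Every step is reversible, so no generating matrices have to be found or
checked.

\medskip
{\footnotesize
\noindent\emph{2020 Mathematics Subject Classification.} Primary: 16S88;
Secondary: 16S10, 20E32, 20B27.

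\noindent\emph{Key words.} Leavitt ring. Euclid's algorithm. Positive unitary
matrix. Brin-Higman-Thompson group.}

\section{Introduction}

Let $r\ge2$ and $m,t\ge1$ be integers, put $n:=r-1$, and consider Leavitt's ring
\[
\LL_r:=\Z\bigl\langle\, x_1,\dots,x_r,y_1,\dots,y_r \bigm|
x_iy_j=\delta_{i,j},\ \ y_1x_1+\dots+y_rx_r=1\,\bigr\rangle .
\]
The ring $\Mat{m}(\LL_r^{\otimes t})$ carries an involution and a partial order,
recalled in Section~\ref{sec:not}, and its positive unitary elements form a group
$\PU{m}(\LL_r^{\otimes t})$.

In~\cite{Higman}, Higman introduced the groups $V_{r,m}$ and recovered $r$ and
$\gcd(m,n)$ from them. In~\cite{AAP}, Abrams, \'Anh and Pardo proved that
$\LL_r\cong\Mat{m}(\LL_r)$ when $\gcd(m,n)=1$. In~\cite{Pardo}, Pardo combined
this with an isomorphism $V_{r,m}\cong\PU{m}(\LL_r)$ to show that Higman's
invariants are complete; earlier representations of this kind are due to
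Birget~\cite{Birget} and Nekrashevych~\cite{Nek}. In~\cite{Brin}, Brin introduced
the $t$-dimensional groups $tV_{r,m}$, and in~\cite{BL}, Bleak and Lanoue
recovered $t$ from $tV_{2,1}$.

The main result of Dicks and Mart\'{\i}nez-P\'erez~\cite[Theorem~5.4]{DMP} is
\[
tV_{r,m}\cong\PU{m}(\LL_r^{\otimes t}).
\]
It leads to their classification~\cite[Theorem~8.1]{DMP}, which asserts the
equivalence of three conditions on triples $(r,m,t)$ and $(r',m',t')$.
\begin{enumerate}[(a)]
\setlength\itemsep{0pt}
\item $r=r'$, $t=t'$ and $\gcd(m,r{-}1)=\gcd(m',r'{-}1)$.
\item There is an isomorphism
$\Mat{m}(\LL_r^{\otimes t})\to\Mat{m'}(\LL_{r'}^{\otimes t'})$ of partially
ordered rings with involution.
\item $tV_{r,m}\cong t'V_{r',m'}$.
\end{enumerate}
Our purpose is to give simpler proofs of both theorems, starting from the
definitions. No result from the literature is assumed.

The main difficulty is the isomorphism $\LL_r\cong\Mat{m}(\LL_r)$. The proof
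in~\cite{AAP}, its streamlined form in~\cite[Section~3]{DMP}, and the recent
version of Khanh and Thanh~\cite[Section~2]{KT} all follow one plan. They
distribute monomials among the entries of $r$ matrices according to an arithmetic
partition of the indices, prove that these matrices generate by recovering the
matrix units in several stages, and get injectivity from a simplicity argument.
In~\cite{Gorazd}, Gorazd constructs the isomorphisms between the groups $V_{r,m}$
by following Euclid's algorithm. For this he develops a theory of gluing diagrams,
with criteria for a diagram to induce an isomorphism of pseudogroups, and he
announces a later study of the connection with graph moves. In~\cite{Matui2},
Matui places the classification of the groups $tV_{r,m}$ within that of products
of groupoids of shifts of finite type.

Our proof is closest in spirit to Gorazd's, but it works only with presentations.
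It uses two elementary changes of presentation, known for Leavitt path algebras as
the shift move~\cite[Section~2]{AALP} and source
elimination~\cite[Section~1]{ALPS}. They yield row and column operations of the
kind used by Franks~\cite{Franks}; see~\cite{Preusser} for the relation of such
moves to Tietze transformations. Our contribution is a short sequence of these
moves that leads from $\LL_r$ to $\Mat{m}(\LL_r)$ and is controlled by a single
linear identity. It needs no partition of indices, no proof of generation, no
normal form and no restriction such as $m>r\ge3$.

The article is arranged as follows.

In Section~\ref{sec:not}, we fix notation. In Section~\ref{sec:euclid}, we give
the argument just described, and in Section~\ref{sec:aap}, we deduce
(a)~$\Rightarrow$~(b).

In Section~\ref{sec:pu}, we prove that $tV_{r,m}\cong\PU{m}(\LL_r^{\otimes t})$.
We use the module spanned by infinite words, which appears
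in~\cite[Section~7]{DMP} after that theorem has been proved. If it is introduced
first, the theorem reduces to the fact that an automorphism of a free commutative
monoid permutes the basis.

In Section~\ref{sec:inv}, we read all three invariants off the action of
$tV_{r,m}$ on a Cantor set. Counting orbits of clopen sets replaces Higman's
enumeration of conjugacy classes of finite subgroups, and one homomorphism
replaces the computation of all the groups of germs.

In Section~\ref{sec:fremlin}, we show that the group determines the action. Here
\cite{DMP} invokes Rubin's theorem~\cite{Rubin}. We give instead a condensed form
of a direct argument of Fremlin~\cite[384D]{Fremlin} and
Matui~\cite[Section~3]{Matui1}.

In Section~\ref{sec:summ}, we assemble the classification.

\section{Notation}\label{sec:not}

\begin{notation}\label{not:cone}
We keep $r$, $m$, $t$ and $n=r-1$ as above, and write $\LL:=\LL_r$ and
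$\N:=\{0,1,2,\dots\}$. Tensor products are over $\Z$, and $\oplus$ is the
block-diagonal sum of matrices.

Each of our rings has an involution $*$ and a set of \emph{positive} elements,
which contains $0$ and is closed under addition, multiplication and $*$. In $\LL$,
we have $y_i^*=x_i$, and the positive elements are the sums of monomials in the
$x_i$ and $y_i$. In a tensor product, $*$ acts factorwise, and the positive
elements are the sums of tensors of positive elements. For matrices, $*$ is the
conjugate transpose, and positivity is entrywise. The group $\PU{m}(R)$ consists
of the positive $u\in\Mat{m}(R)$ with $uu^*=u^*u=1$.

We write $R\simeq R'$ if some ring isomorphism $R\to R'$ commutes with $*$ and
maps the positive elements onto the positive elements. This is the relation
in~(b). It is preserved by $\Mat{d}(-)$ and by $-\otimes\LL$, and we have
$\Mat{d}(\Mat{u}(R))\simeq\Mat{du}(R)$.
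\end{notation}

\section{The ring isomorphism by Euclid's algorithm}\label{sec:euclid}

The relations of $\LL$ say that the row $(y_1,\dots,y_r)$ is a unitary isomorphism
between an object $P$ and the sum of $r$ copies of $P$. To gain room for changes
of presentation, we allow more than one object.

\begin{definitions}
Take a finite set of symbols. A \emph{sum} is an element of the free commutative
monoid on these symbols. A \emph{system} consists of one \emph{rule} $P\to A$ for
each symbol $P$, where $A$ is a nonzero sum.

A system presents a ring with involution $R$, as follows. For each symbol $P$
there is a generator $1_P$, and these are pairwise orthogonal self-adjoint
idempotents. For a sum $A=Q_1+\dots+Q_k$ of $k$ symbols, put
$1_A:=\diag(1_{Q_1},\dots,1_{Q_k})$. For each rule $P\to A$ there are $k$ further
generators, forming a row $Y_P$ subject to
\begin{equation}\label{eq:rel}
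Y_P=1_PY_P1_A,\qquad Y_PY_P^*=1_P,\qquad Y_P^*Y_P=1_A.
\end{equation}
We take this presentation among rings that need not have an identity, although
$\sum_P1_P$ turns out to be one. The positive elements of $R$ are the sums of
products of generators and their adjoints. Thus $R$ is the Leavitt path algebra
over $\Z$ of the graph with an edge from $P$ to each summand of $A$.

For a sum $W$ of $k\ge1$ symbols, put
\[
\E(W):=1_W\Mat{k}(R)1_W.
\]
Reordering summands only permutes generators, or rows and columns. For the system
with the single rule $P\to P+nP$, we have $R=\LL$ and $\E(kP)=\Mat{k}(\LL)$.
\end{definitions}

\begin{lemma}\label{lem:moves}
Let $P\to A$ be a rule of a system, and let $B$ be a sum, possibly zero.
\begin{enumerate}[\normalfont(i)]
\setlength\itemsep{0pt}
\item $\E(P+B)\simeq\E(A+B)$.
\end{enumerate}
Moreover, the following operations and their inverses preserve $\E(W)$ up to
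$\simeq$, for each nonzero sum $W$ of symbols common to the two systems.
\begin{enumerate}[\normalfont(i)]
\setlength\itemsep{0pt}
\setcounter{enumi}{1}
\item Rewriting a rule $Q\to P+B$ as $Q\to A+B$, where $Q\ne P$.
\item Adjoining a new symbol $N$ with a rule $N\to D$, where $D$ is a nonzero sum
of old symbols.
\end{enumerate}
\end{lemma}

\begin{proof}
The positive matrix $T:=Y_P\oplus1_B$ satisfies $T=1_{P+B}T1_{A+B}$,
$TT^*=1_{P+B}$ and $T^*T=1_{A+B}$. So $M\mapsto T^*MT$ and $M\mapsto TMT^*$
prove~(i).

For (ii), let $Y'_Q$ be the row of the rewritten rule. The substitutions
$Y'_Q=Y_QT$ and $Y_Q=Y'_QT^*$ are positive and mutually inverse, and they
interchange the two versions of~\eqref{eq:rel}.

For (iii), let $R'$ be the new ring and $e$ the sum of the old idempotents, and
write $D=Q_1+\dots+Q_k$ and $Y_N=(z_1,\dots,z_k)$. It suffices to show that the
natural map gives $R\simeq eR'e$. Take a nonzero product of generators and their
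adjoints that lies in $eR'e$, and omit the redundant factors $1_N$. Since $N$
occurs on no right-hand side, the remaining new factors come in adjacent pairs
$z_i^*z_j=\delta_{i,j}1_{Q_i}$. Hence $R$ maps onto $eR'e$, and positive elements
map onto positive elements. The map is injective because the embedding
$f\mapsto f\oplus0$ of $R$ in $\Mat{1+k}(R)$ extends to $R'$: send $1_N$ to
$0\oplus1_D$, and send $z_i$ to the matrix with $1_{Q_i}$ in position $(1{+}i,1)$
and zeros elsewhere.
\end{proof}

The next lemma subtracts the object $Q$ from the object $P$.

\begin{lemma}\label{lem:subtract}
Let $U$, $V$ and $W\ne0$ be sums of two symbols $P$ and $Q$, and suppose that $Q$
occurs in $U$. Let a prime denote the substitution of $P+Q$ for $P$. Then $\E(W)$
for the system $\{P\to P+U,\ Q\to Q+V\}$ and $\E(W')$ for the system
$\{P\to P+U',\ Q\to Q+V'\}$ satisfy $\E(W)\simeq\E(W')$.
\end{lemma}

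\begin{proof}
We apply Lemma~\ref{lem:moves} repeatedly. Write $U=U_0+Q$. Adjoin $N\to P+U_0$,
and use it to rewrite the rule $P\to P+U_0+Q$ as $P\to N+Q$. Use the latter to
replace every $P$ with $N+Q$ in the other two rules and in $W$. Now $P$ occurs on
no right-hand side, so we may delete it and then rename $N$ as $P$. This turns $W$
into $W'$ and leaves the rules $P\to P+Q+U_0'=P+U'$ and $Q\to Q+V'$.
\end{proof}

\begin{theorem}[Abrams-\'Anh-Pardo]\label{thm:aap}
If $\gcd(m,n)=1$, then $\LL\simeq\Mat{m}(\LL)$.
\end{theorem}

\begin{proof}
Call a pair $(p,q)$ of positive integers \emph{good} if there are sums $X$ and $U$
of the symbols $P$ and $Q$, with $P$ occurring in $X$ and $Q$ occurring in $U$,
such that
\begin{align}
&\E(X)\simeq\LL\text{ for the system }\{P\to P+U,\ \ Q\to Q+nX\},\label{eq:g1}\\
&X\text{ and }U\text{ take the values }m\text{ and }n\text{ at }(P,Q)=(p,q),
\label{eq:g2}\\
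&nX-mU=qP-pQ\text{ in }\Z P\oplus\Z Q.\label{eq:g3}
\end{align}

The pair $(m,n)$ is good, with $X=P$ and $U=Q$. Only \eqref{eq:g1} needs proof.
Start from the rule $P\to P+nP$, for which $\E(P)=\LL$. Adjoin $Q\to nP$, rewrite
the first rule as $P\to P+Q$, and then rewrite the second as $Q\to Q+nP$.

If $(p,q)$ is good and $p>q$, then $(p-q,q)$ is good. To see this, substitute
$P+Q$ for $P$ in $X$ and $U$. Then \eqref{eq:g1} follows from
Lemma~\ref{lem:subtract}, \eqref{eq:g2} is clear, and the right side
of~\eqref{eq:g3} becomes $qP-(p-q)Q$. If $q>p$, then substituting $P+Q$ for $Q$
shows in the same way that $(p,q-p)$ is good; the lemma applies with $P$ and $Q$
interchanged, because $P$ occurs in $nX$.

By Euclid's algorithm, $(1,1)$ is good. For this pair, \eqref{eq:g3} says that
$Q+nX=P+mU$, so the system in \eqref{eq:g1} is
\[
\{P\to P+U,\quad Q\to P+mU\}.
\]
Use the first rule backwards $m$ times to rewrite the second as $Q\to P$. Use this
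to replace every $Q$ with $P$ in the first rule and in $X$, and delete $Q$.
By~\eqref{eq:g2}, the remaining rule is $P\to P+nP$, and $X$ has become $mP$.
Hence $\LL\simeq\E(X)\simeq\E(mP)=\Mat{m}(\LL)$.
\end{proof}

\begin{example}
For $r=3$ and $m=5$, the case illustrated in \cite[Example~3.2]{DMP}, the
algorithm runs as follows.
\[
\begin{array}{c|c|c|ll}
(p,q)&X&U&\multicolumn{2}{c}{\text{system}}\\ \hline
(5,2)&P&Q&P\to P+Q,&Q\to 2P+Q\\
(3,2)&P+Q&Q&P\to P+Q,&Q\to 2P+3Q\\
(1,2)&P+2Q&Q&P\to P+Q,&Q\to 2P+5Q\\
(1,1)&3P+2Q&P+Q&P\to 2P+Q,&Q\to 6P+5Q
\end{array}
\]
In the last line, $6P+5Q=P+5U$, so the second rule reduces to $Q\to P$. We are
left with $P\to3P$ and $X=5P$, that is, $\LL_3\simeq\Mat{5}(\LL_3)$.
\end{example}

\section{The Abrams-\'Anh-Pardo Theorem for all $m$ and $t$}\label{sec:aap}

The reduction to the coprime case follows~\cite{Pardo} and \cite[Section~4]{DMP}.

\begin{theorem}\label{thm:gcd}
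If $d=\gcd(m,n)$, then $\Mat{m}(\LL^{\otimes t})\simeq\Mat{d}(\LL^{\otimes t})$.
\end{theorem}

\begin{proof}
Let $k$ be the product of the primes that divide $n$ but not $m/d$, and put
$u:=(m/d)+k(n/d)$. Each prime divisor of $n$ divides exactly one of these two
summands, so $\gcd(u,n)=1$. Lemma~\ref{lem:moves}(i), applied to $P\to P+nP$,
gives $\Mat{j}(\LL)\simeq\Mat{j+n}(\LL)$ for all $j\ge1$. Since $m+kn=du$,
Theorem~\ref{thm:aap} yields
\[
\Mat{m}(\LL)\simeq\Mat{du}(\LL)\simeq\Mat{d}(\Mat{u}(\LL))\simeq\Mat{d}(\LL).
\]
Now tensor with $t-1$ copies of $\LL$.
\end{proof}

\section{The positive unitary group is $tV_{r,m}$}\label{sec:pu}

\begin{definitions}\label{defs:group}
Let $\CC$ be the space of $t$-tuples of right-infinite words in the letters
$1,\dots,r$, with the product topology, and let
$\Omega:=\{1,\dots,m\}\times\CC$, a Cantor set.

An \emph{address} is a tuple $a=(i,w_1,\dots,w_t)$, where $1\le i\le m$ and the
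$w_\ell$ are finite words. Let $|a|\in\N^t$ list their lengths. If
$|a|=(k,\dots,k)$, then $a$ has \emph{depth} $k$. For $\xi\in\CC$, coordinatewise
concatenation gives a point $a\xi\in\Omega$, of which $a$ is a \emph{prefix}. The
clopen set $a\CC$ is a \emph{brick}, and it determines $a$. By compactness, each
clopen set is a disjoint union of bricks of depth $k$, for all large $k$. A
\emph{prefix map} is a map $b\CC\to a\CC$ of the form $b\xi\mapsto a\xi$.

To \emph{expand} an address, or its brick, is to choose a coordinate and replace
the address with the $r$ addresses obtained by appending one letter there. Any
partition of a clopen set into bricks can be expanded repeatedly into the
partition by bricks of depth $k$, for all large $k$. A \emph{basis} is a set of
addresses obtained by expansions from the $m$ addresses of depth $0$; its bricks
partition $\Omega$.

The group $tV_{r,m}$ consists of the bijections between bases, modulo simultaneous
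expansion of an address and its image, under
composition~\cite[Definitions~5.2]{DMP}. We compose maps on the left; the other
convention gives the opposite group, which is isomorphic.

Let $G$ be the group of all bijections of $\Omega$ that are locally prefix maps. A
bijection between bases defines an element of $G$, and this identifies $tV_{r,m}$
with $G$. Indeed, two bijections that define the same map coincide once they have
been expanded to have the same domain. Also, each $g\in G$ is a prefix map on
every brick of some depth $k$. The images of these bricks partition $\Omega$.
Expanding them to a common depth, and making the same expansions in the domain,
represents $g$ by a bijection between bases.
\end{definitions}

\begin{theorem}[Dicks and Mart\'{\i}nez-P\'erez]\label{thm:pu}
$\PU{m}(\LL^{\otimes t})\cong tV_{r,m}$.
\end{theorem}

\begin{proof}
The ring $\LL$ acts on the free abelian group on the right-infinite words: $y_i$
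prepends the letter $i$, while $x_i$ deletes an initial $i$ and kills the words
that begin otherwise. Taking tensor products, we get an action of
$R:=\Mat{m}(\LL^{\otimes t})$ on the free abelian group $\Z\Omega$.

View an address $(i,w_1,\dots,w_t)$ as the column of height $m$ with
$y_{w_1}\otimes\dots\otimes y_{w_t}$ in place $i$ and zeros elsewhere, where $y_w$
is the product of the $y_j$ spelled by $w$. Then $ab^*\in R$ sends $b\xi$ to
$a\xi$ and kills the points outside $b\CC$. The relations $x_iy_j=\delta_{i,j}$
let us write each $f\in R$ as a finite sum $\sum\lambda_{a,b}\,ab^*$ with
$\lambda_{a,b}\in\Z$, and with $\lambda_{a,b}\in\N$ if $f$ is positive. By
inserting $\sum_jy_jx_j=1$ between $a$ and $b^*$, we may give all the $b$ the same
depth $k$. Then
\begin{equation}\label{eq:act}
f\cdot b\xi=\sum_a\lambda_{a,b}\,a\xi
\qquad\text{for all $b$ of depth $k$ and all $\xi\in\CC$.}
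\end{equation}
If every coordinate of $\xi$ is $2111\cdots$, then the points $a\xi$ are pairwise
distinct. So \eqref{eq:act} shows that $R$ acts faithfully.

Let $u\in\PU{m}(\LL^{\otimes t})$. Both $u$ and $u^{-1}=u^*$ are positive, so $u$
acts as an automorphism of the free commutative monoid $\N\Omega$, and therefore
permutes $\Omega$. Taking $f=u$ in~\eqref{eq:act}, we see that for each $b$ one
coefficient $\lambda_{a,b}$ is $1$ and the others are $0$. Thus $u$ acts as an
element of $G$, and we have an injective homomorphism
$\PU{m}(\LL^{\otimes t})\to G$.

If $g\in G$ is given by a bijection $b_j\mapsto a_j$ between bases, then the
positive element $u:=\sum_ja_jb_j^*$ acts as $g$, and $u^*$ acts as $g^{-1}$. By
faithfulness, $u$ is unitary. So the homomorphism is surjective.
\end{proof}

\section{The action determines $r$, $\gcd(m,r{-}1)$ and $t$}\label{sec:inv}

The first invariant below is the class of a clopen set in the zeroth homology
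group, as used by Matui~\cite{Matui1,Matui2}. The use of germs to detect $t$ is
due to Bleak and Lanoue~\cite{BL}.

\begin{definitions}
For a clopen set $U\subseteq\Omega$, let $c(U)\in\Z/n\Z$ be the number of bricks
in a partition of $U$. This is well defined, since an expansion adds $n$ bricks
and any two partitions have a common expansion. The function $c$ is $G$-invariant
and additive on disjoint unions, and $c(\Omega)=m$. We call $U$ \emph{proper} if
$\emptyset\ne U\ne\Omega$.

For $\nu\in\Omega$, let $\Germs(\nu)$ be the stabilizer of $\nu$ in $G$ modulo the
subgroup of elements that are the identity near $\nu$.
\end{definitions}

\begin{lemma}\label{lem:orbits}
The group $G$ has exactly $n$ orbits on the proper clopen sets. Every prefix map
between proper bricks extends to an element of $G$.
\end{lemma}

\begin{proof}
Let $U$ and $V$ be proper clopen sets with $c(U)=c(V)$. Partition both into
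bricks, and expand the smaller partition until the two have the same size. Do the
same for the complements. Matching the bricks by prefix maps gives $g\in G$ with
$gU=V$. If $U$ and $V$ are bricks, we may leave them undivided, which proves the
second assertion. Finally, $c$ takes all $n$ values on proper clopen sets: take
unions of $1,\dots,n$ bricks from a basis of size $m+n$.
\end{proof}

\begin{lemma}\label{lem:germs}
Every $\Germs(\nu)$ embeds in $\Z^t$, and some $\Germs(\nu)$ is isomorphic
to~$\Z^t$.
\end{lemma}

\begin{proof}
An element $g$ that fixes $\nu$ acts near $\nu$ as $b\xi\mapsto a\xi$, where $a$
and $b$ are both prefixes of $\nu$. Lengthening $b$ lengthens $a$ by the same
amount, so $g\mapsto|a|-|b|$ is a well-defined homomorphism from the stabilizer to
$\Z^t$. It vanishes exactly when $a=b$, that is, when $g$ is the identity near
$\nu$. If $\nu=(1,111\cdots,\dots,111\cdots)$, then, by Lemma~\ref{lem:orbits},
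any two prefixes $a$, $b$ of $\nu$ with $|a|,|b|\ne0$ arise in this way, so the
homomorphism is surjective.
\end{proof}

\begin{conclusions}\label{concs}
Let $G'$, $\Omega'$, $n'$ and $c'$ be associated with a second triple
$(r',m',t')$, and suppose that $h\colon\Omega\to\Omega'$ is a homeomorphism with
$hGh^{-1}=G'$. Then $t=t'$ by Lemma~\ref{lem:germs}, and $n=n'$ by
Lemma~\ref{lem:orbits}.

Partition $\Omega$ into $m+n$ bricks. They lie in one $G$-orbit, so $c'$ takes the
same value $v$ on all their images under $h$. Hence $m'=(m+n)v=mv$ in $\Z/n\Z$,
and $\gcd(m,n)$ divides $\gcd(m',n)$. By symmetry, the two are equal.
\end{conclusions}

\section{The Fremlin-Matui proof that the group determines the action}
\label{sec:fremlin}

This section follows \cite[384D]{Fremlin} and \cite[Section~3]{Matui1}. Here an
\emph{involution} is a group element of order two.

\begin{notation}
Let $\supp g$ be the set of points moved by $g\in G$. For $U\subseteq\Omega$, put
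$G_U:=\{g\in G\mid\supp g\subseteq U\}$. Let $\Cen(-)$ denote centralizers in $G$.

Let $D$ be a brick. By permuting smaller bricks, we see that $G_D$ contains a
symmetric group of degree three, and that each point of $D$ is moved by an
involution in $G_D$. The groups of germs are torsion-free by
Lemma~\ref{lem:germs}, so an involution is the identity near each of its fixed
points. Thus the supports of involutions are clopen, and they form a base for the
topology.
\end{notation}

\begin{lemma}\label{lem:fremlin}
Let $\sigma\in G$ be an involution with support $U$. Let $N$ be the union of the
abelian normal subgroups of $\Cen(\sigma)$, and let
$S:=\{g^2\mid g\in\Cen(N)\}$. Then $\Cen(S)=G_U$.
\end{lemma}

\begin{proof}
For each $\sigma$-invariant clopen set $W\subseteq U$, let $\sigma_W\in G$ act as
$\sigma$ on $W$ and trivially elsewhere. These elements form an abelian normal
subgroup of $\Cen(\sigma)$. So each $g\in\Cen(N)$ preserves every such $W$, and
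hence every pair $\{\nu,\sigma\nu\}$ with $\nu\in U$. Thus $S$ fixes $U$
pointwise, and $G_U\subseteq\Cen(S)$.

Now let $f\in G\setminus G_U$, and choose a brick $D$ disjoint from both $U$ and
$fD$. Then $G_D\subseteq\Cen(\sigma)$, and for $g\in G_D$ the commutator
$gfg^{-1}f^{-1}$ agrees with $g$ on $D$. Since $G_D$ is not abelian, $f$ lies in
no abelian normal subgroup of $\Cen(\sigma)$. As $f$ was arbitrary,
$N\subseteq G_U$.

For $f$ and $D$ as above, it follows that $G_D\subseteq\Cen(N)$, so $S$ contains
an element $s\in G_D$ of order three. Since $fsf^{-1}$ is supported in $fD$, it
differs from $s$. Hence $f\notin\Cen(S)$.
\end{proof}

\begin{theorem}\label{thm:spatial}
For each isomorphism $\varphi\colon G\to G'$, there is a homeomorphism
$h\colon\Omega\to\Omega'$ such that $\varphi(g)=hgh^{-1}$ for all $g\in G$.
\end{theorem}

\begin{proof}
Call a set $I$ of involutions \emph{linked} if any finitely many of the subgroups
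$G_{\supp\sigma}$, $\sigma\in I$, have nontrivial intersection. By
Lemma~\ref{lem:fremlin}, this notion is preserved by $\varphi$ and $\varphi^{-1}$.
It means that any finitely many of the clopen sets $\supp\sigma$ have a common
point. So, by compactness, $I$ is linked if and only if it lies in the set $I_\nu$
of all involutions that move $\nu$, for some $\nu\in\Omega$. Since
$I_\nu\not\subseteq I_\mu$ for $\nu\ne\mu$, the map $\nu\mapsto I_\nu$ is a
bijection from $\Omega$ to the set of maximal linked sets.

Therefore $\varphi(I_\nu)=I_{h\nu}$ defines a bijection
$h\colon\Omega\to\Omega'$. It carries $\supp\sigma$ onto $\supp\varphi(\sigma)$
for each involution $\sigma$, so it is a homeomorphism. Applying $\varphi$ to
$gI_\nu g^{-1}=I_{g\nu}$ gives $\varphi(g)h\nu=hg\nu$.
\end{proof}

\section{Summary}\label{sec:summ}

\begin{theorem}[Dicks and Mart\'{\i}nez-P\'erez]\label{thm:main}
For integers $r,r'\ge2$ and $m,m',t,t'\ge1$, these conditions are equivalent.
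\begin{enumerate}[\normalfont(a)]
\setlength\itemsep{0pt}
\item $r=r'$, $t=t'$ and $\gcd(m,r{-}1)=\gcd(m',r'{-}1)$.
\item $\Mat{m}(\LL_r^{\otimes t})\simeq\Mat{m'}(\LL_{r'}^{\otimes t'})$, as
partially ordered rings with involution.
\item $tV_{r,m}\cong t'V_{r',m'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:gcd} gives (a) $\Rightarrow$ (b). An isomorphism as in (b)
restricts to an isomorphism of positive unitary groups, so Theorem~\ref{thm:pu}
gives (b) $\Rightarrow$ (c). Theorem~\ref{thm:spatial} and
Conclusions~\ref{concs} give (c) $\Rightarrow$ (a).
\end{proof}

\begin{remarks}
The proof of Theorem~\ref{thm:pu} shows that every positive element with a
positive inverse is unitary. So the involution may be omitted from~(b). According
to arguments of Ara, Bell and Bergman sketched in \cite[Remarks~8.2]{DMP}, the
order may be omitted as well. That supplement uses $K$-theory and global
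dimension, and we have neither used nor reproved it.
\end{remarks}

\end{document}
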